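# A short proof of well-posedness and smoothness for the random vortex equation with fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Röckner and Zhang proved that the planar random vortex equation driven by fractional Brownian motion with $H<1/2$ is globally well posed, with smooth velocity, when the initial vorticity is any finite signed measure. We give a short proof. One linear inequality bounds the velocity of every solution. One contraction gives existence and uniqueness. The same contraction, in a moving frame, gives all spatial derivatives at once. The proof also yields analyticity and the sharp rate of convergence to the initial velocity.

## 1. Introduction

Fix $H\in(0,\frac12)$, $T>0$ and a finite signed measure $\nu$ on $\mathbb R^2$, and put $M=|\nu|(\mathbb R^2)$. Let $K(x)=(x_2,-x_1)/(2\pi|x|^2)$, with $K(0)=0$. We study the system

$$
X_t^x=x+\int_0^t u(s,X_s^x)\,ds+W_t,\qquad u(t,z)=\int \mathbb E\,K(z-X_t^y)\,\nu(dy),\tag{1}
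$$

for $t\in[0,T]$ and $x\in\mathbb R^2$. Here $W$ is a planar fractional Brownian motion (fBm) with Hurst index $H$.

A *weak solution* consists of a Borel field $u$ and, for each $x$, a continuous adapted process $X^x$ on a filtered probability space carrying an $(\mathcal F_t)$-fBm. We require that:

- the law of $X^x_t$ is Borel in $x$;
- almost surely, $\int_0^T|u(s,X^x_s)|\,ds<\infty$ and the first equation holds;
- the second equation holds wherever its right side converges absolutely.

A solution is *strong* if all the $X^x$ are driven by one $W$ and are adapted to it.

### Known results

Hao, Röckner and Zhang [7, Theorem 1.5] proved that (1) has a unique weak solution, that $u\in C((0,T];C_b^\infty)$, and that for $1<p<2$ and $\varepsilon>0$,

$$
\sup_{Q\text{ unit square}}\|u(t)-K*\nu\|_{L^p(Q)}\lesssim t^{\min\{H(2/p-1),\,(1-2H)/(1-H)\}-\varepsilon}.
$$

The detailed form of this theorem [7, Theorem 5.1] also states that the solution is strong and that, for $j\ge1$, $1<p<\infty$ and $0<s<t$,

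$$
\|\nabla^ju(t)\|_{L^p}\lesssim t^{-(j+1-2/p)H},\qquad \|u(t)-u(s)\|_{L^\infty}\lesssim s^{-2H}(t-s)^{H/3-\varepsilon}.
$$

The constants depend on $\nu$. This is the theorem we reprove. The results of [7] on Brownian equations are independent of it and are not discussed here.

To our knowledge, the proof in [7] is the only one. The general theories in [5, 6] cover the kernel $K$ for $H<1/4$. For McKean–Vlasov equations, Anzeletti, Galeati, Richard and Tanré [2] obtain strong existence for a class of kernels that contains $K$ for every $H<1/2$. Their uniqueness theorem, however, needs a bounded initial density and a Lipschitz velocity. For recent work on prescribed integrable drifts, see [3]. We use none of these results.

### The result

Constants depend only on $H,T,M$ and on their subscripts.

**Theorem.**

**(a)** *System (1) has a strong solution, and $x\mapsto X^x$ is Lipschitz. All weak solutions have the same velocity for $t>0$ and are the same function of $(x,W)$. Thus both pathwise uniqueness and uniqueness in law hold.*

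**(b)** *For $t>0$ the field $u(t)$ is real analytic. If $|\alpha|=j$, then*

$$
\|\partial^\alpha u(t)\|_{L^p}\le C_p\,C^j j!\;t^{-(j+1-2/p)H}.
$$

*This holds for $p=\infty$, $j\ge0$, and for $1<p<\infty$, $j\ge1$.*

**(c)** *For $1<p<2$ and $0\le s<t\le T$, with $u(0)=K*\nu$,*

$$
\|u(t)-u(s)\|_{L^p}\le C_p\,(t-s)^{H(2/p-1)}.
$$

*For $j\ge0$, $0<\gamma<H$ and $0<s<t\le T$,*

$$
\|\nabla^j u(t)-\nabla^j u(s)\|_{L^\infty}\le C_{j,\gamma}\,s^{-(j+1)H-\gamma}(t-s)^\gamma .
$$

*In particular, $u\in C((0,T];C_b^\infty)$.*

This contains every assertion quoted from [7].

### What is new

The main contribution is the proof. In [7], $u$ is treated as an unbounded drift in a localized $L^p$ space. Girsanov's theorem then requires a Krylov estimate, moment bounds of all orders and a Khasminskii estimate. The fixed point is found among probability kernels by relative entropy. Smoothness comes from Malliavin integration by parts and an induction on the order of the derivative.

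Our proof needs none of these steps. We first show that every solution satisfies $|u(t,z)|\le Ct^{-H}$. For such drifts the exponent in Novikov's condition is bounded by a constant, so the Girsanov density is an entire function of the drift. Translating $u(t)$ amounts to adding a spatially constant drift. Hence $u(t)$ is analytic.

The statement also improves. Analyticity and the exponents in (c) are new. Uniqueness holds without the condition $\int_0^T|u(s,X_s)|^{1/(1-H)}ds<\infty$ used in [7, §4.1].

Several ideas are borrowed. Qian and Yao [13] iterate on the velocity in the Brownian case with bounded vorticity. Time-weighted norms go back to Kato [8]. Lemma 1 is an elementary relative of the conditioning arguments in [2, 4, 14]. The use of the Hardy–Littlewood inequality in (2) follows [7]. The moving frame is Angenent's parameter trick for parabolic equations [1, 9].

## 2. Classical facts

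An $(\mathcal F_t)$-fBm is a process $W_t=\int_0^tk(t,s)\,dB_s$, where $B$ is an $(\mathcal F_t)$-Brownian motion and $k$ is the usual Volterra kernel [11]. We use two properties of it.

**Local nondeterminism** [12, Lemma 7.1]. For $r<t$, the centred Gaussian vector $W_t-\mathbb E[W_t|\mathcal F_r]$ is independent of $\mathcal F_r$. Its covariance is $\sigma^2I$ with $\sigma\ge c(t-r)^H$.

**Inversion of the kernel** [11]. For a suitable constant $c_H$, the operator

$$
Ra(s)=c_H\int_0^s (r/s)^{\frac12-H}(s-r)^{-\frac12-H}a(r)\,dr
$$

satisfies $\int_0^tk(t,s)Ra(s)\,ds=\int_0^ta(s)\,ds$.

Put $q=1/(1-H)$. The Hardy–Littlewood theorem says that fractional integration of order $\frac12-H$ maps $L^q$ to $L^2$. Since $r/s\le1$, it gives

$$
\|Ra\|_{L^2(0,t)}\le C\|a\|_{L^q(0,t)}.\tag{2}
$$

By density, the inversion formula holds for all $a\in L^q$.

We also use Girsanov's theorem for Brownian motion and two textbook inequalities on $\mathbb R^2$:

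- *Calderón–Zygmund* [15]: $\|\nabla(K*f)\|_{L^p}\le C_p\|f\|_{L^p}$ for $1<p<\infty$.
- *Gagliardo–Nirenberg* [10]: $\|\nabla^jf\|_{L^\infty}\le C_{n,p}\|f\|_{L^p}^{\vartheta}\|\nabla^nf\|_{L^\infty}^{1-\vartheta}$ for $0\le j<n$ and $1\le p<\infty$, where $\vartheta=\frac{n-j}{n+2/p}$.

## 3. The velocity of every solution is bounded

**Lemma 1.** *There is a constant $A=A(H)$ with the following property. Let $Y_t=x+\int_0^ta_s\,ds+W_t$, where $a$ is progressively measurable and $\mathbb E\int_0^T|a_s|\,ds<\infty$. Then for all $z\in\mathbb R^2$ and $t\in(0,T]$,*

$$
\mathbb E|Y_t-z|^{-1}\le At^{-H}+A\int_0^t(t-s)^{-2H}\,\mathbb E|a_s|\,ds .
$$

*Proof.* Let $F_\sigma(y)=\mathbb E|y+\sigma N|^{-1}$, where $N$ is a standard Gaussian vector. Since $|\cdot|^{-1}\in L^1+L^\infty$, both $F_1$ and $\nabla F_1$ are bounded. By scaling, $F_\sigma\le C\sigma^{-1}$ and $|\nabla F_\sigma|\le C\sigma^{-2}$.

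Fix $t$, and set

$$
\psi_s=x-z+\int_0^sa_r\,dr,\qquad \phi(s)=\mathbb E|\psi_s+W_t|^{-1}.
$$

Then $\phi(0)\le Ct^{-H}$, and we must bound $\phi(t)$. For $s\le r<t$, conditioning on $\mathcal F_r$ gives

$$
\phi(s)=\mathbb E\,F_\sigma\big(\psi_s+\mathbb E[W_t|\mathcal F_r]\big),
$$

where $\sigma\ge c(t-r)^H$ does not depend on $s$. Therefore

$$
|\phi(r)-\phi(s)|\le C(t-r)^{-2H}\int_s^r\mathbb E|a_\tau|\,d\tau .
$$

Sum this over a partition of $[0,t']$, where $t'<t$, and let the mesh tend to zero. This bounds $\phi(t')$ by the right side of the claim. Fatou's lemma, as $t'\uparrow t$, finishes the proof. ∎

Define

$$
m_0(t)=AMt^{-H},\qquad \Lambda f(t)=AM\int_0^t(t-s)^{-2H}f(s)\,ds,\qquad m=\sum_{n\ge0}\Lambda^nm_0 .
$$

Let $\beta=1-2H>0$. By the Beta integral, $\Lambda^n$ is convolution with $(AM\,\Gamma(\beta))^nt^{n\beta-1}/\Gamma(n\beta)$. Hence $m(t)\le Ct^{-H}$ and $m=m_0+\Lambda m$. Also $\Lambda^nf\to0$ uniformly for each $f\in L^1(0,T)$. Iteration therefore gives the usual singular Gronwall lemma:

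$$
0\le f\in L^1(0,T),\quad f\le m_0+\Lambda f\quad\Longrightarrow\quad f\le m.\tag{3}
$$

**Lemma 2.** *For every weak solution and all $t>0$, $z\in\mathbb R^2$, the integral defining $u(t,z)$ converges absolutely, and $|u(t,z)|\le m(t)$.*

*Proof.* The measure $\rho_t=\int\mathrm{Law}(X_t^y)\,|\nu|(dy)$ has mass $M$. At every point,

$$
|u(t,\cdot)|\le\int|\cdot-z|^{-1}\rho_t(dz),
$$

where the right side may be infinite.

Fix $x$. Let $\tau_n$ be the first time that $\int_0^t|u(s,X_s^x)|\,ds$ reaches $n$, with $\inf\emptyset=\infty$. Apply Lemma 1 to $a_t=u(t,X_t^x)\mathbf 1_{\{t<\tau_n\}}$. The function $f(t)=\mathbb E|a_t|$ is integrable, and $Y_t=X_t^x$ on $\{t<\tau_n\}$. Thus

$$
f(t)\le\int\mathbb E|Y_t-z|^{-1}\rho_t(dz)\le m_0(t)+\Lambda f(t).
$$

By (3), $f\le m$. Letting $n\to\infty$ gives $\mathbb E|u(t,X^x_t)|\le m(t)$ for every $x$. Lemma 1 now applies without stopping, and it yields

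$$
\int\mathbb E|X_t^y-z|^{-1}\,|\nu|(dy)\le m_0(t)+\Lambda m(t)=m(t).\qquad∎
$$

## 4. The law depends holomorphically on the drift

Call a Borel function $b:(0,T]\times\mathbb R^2\to\mathbb C^2$ a *drift* if $[b]_T<\infty$, where

$$
[b]_t=\sup_{w\in C([0,T];\mathbb R^2)}\big\|b(\cdot,w_\cdot)\big\|_{L^q(0,t)}.
$$

For a drift $b$ and $y\in\mathbb R^2$, put $\theta=R\big(b(\cdot,y+W_\cdot)\big)$ and

$$
Z_t^y(b)=\exp\Big(\int_0^t\theta_s\cdot dB_s-\frac12\int_0^t\theta_s\cdot\theta_s\,ds\Big).
$$

The dot is complex bilinear, and we take jointly measurable versions of the stochastic integrals. The process $\theta$ is adapted and linear in $b$. By (2), it satisfies the deterministic bound

$$
\int_0^t|\theta_s|^2ds\le C[b]_t^2.\tag{4}
$$

For real $b$, the equation $X_t=y+\int_0^tb(s,X_s)\,ds+W_t$ has a weak solution, and every weak solution satisfies

$$
\mathbb Ef(X_t)=\mathbb E\big[Z_t^y(b)f(y+W_t)\big].\tag{5}
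$$

This is Girsanov's theorem, with Novikov's condition supplied by (4). Indeed, under $Z_T^y(b)\,\mathbb P$ the process $B-\int\theta$ is a Brownian motion. Its fBm is $W-\int b(s,y+W_s)\,ds$, so $y+W$ is a solution. Conversely, given a solution $X$, change the measure so that $B+\int R(b(\cdot,X_\cdot))$ is a Brownian motion. Its fBm is $X-y$, and undoing the change of measure gives (5).

For a Borel function $f$ and $1<r<\infty$, put $|f|_{t,r}=\sup_y\|f(y+W_t)\|_{L^r(\Omega)}$. When this is finite, define

$$
J_t(b,f)=\int\mathbb E\big[Z_t^y(b)f(y+W_t)\big]\,\nu(dy).
$$

**Lemma 3.** *If $|f|_{t,r}\le1$ and $[b]_t,[b']_t\le L$, then*

$$
|J_t(b,f)|\le C_{r,L},\qquad |J_t(b,f)-J_t(b',f)|\le C_{r,L}\,[b-b']_t .
$$

*Moreover, $b\mapsto J_t(b,f)$ is complex Fréchet differentiable, uniformly in $t$ and in such $f$.*

*Proof.* Let $p=r/(r-1)$. Then $|Z_t^y(b)|^p$ is the stochastic exponential of $p\int\operatorname{Re}\theta\cdot dB$, which has mean one, times a factor that is at most $\exp(\frac{p^2}2\int_0^t|\theta|^2)$. By (4), $\mathbb E|Z^y_t(b)|^p\le\exp(Cp^2[b]_t^2)$. Hölder's inequality gives the first bound.

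Let $h$ be a drift and put $\varphi(\zeta)=J_t(b+\zeta h,f)$. The density $Z_t^y(b+\zeta h)$ is the exponential of a polynomial in $\zeta$, and the moment bound is locally uniform in $\zeta$. By Fubini's theorem, $\varphi$ satisfies Cauchy's integral formula. So $\varphi$ is entire, and $\varphi'(0)$, computed under the integral, is linear in $h$.

By the first bound, $|\varphi|\le C_{r,L+1}$ on $\{|\zeta|\,[h]_t\le1\}$. Cauchy's estimates give

$$
|\varphi'(0)|\le C_{r,L}[h]_t,\qquad |\varphi(1)-\varphi(0)-\varphi'(0)|\le C_{r,L}[h]_t^2\quad\text{if }[h]_t\le\tfrac12 .
$$

The second inequality is the differentiability. The first holds for all $h$, and integrating it along the segment from $b'$ to $b$ gives the Lipschitz bound. ∎

Let $E$ be the complex Banach space of Borel fields $b$ with $\sup_{t,x}t^H|b(t,x)|<\infty$. It has the equivalent norms

$$
\|b\|_\lambda=\sup_{t,x}e^{-\lambda t}t^H|b(t,x)|,\qquad\lambda>0.
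$$

Put $\eta=\frac12-H$, so that $\frac1q=\frac12+\eta$. Hölder's inequality shows that each $h\in E$ is a drift, with

$$
[h]_t\le\|h\|_\lambda\,\|s^{-H}\|_{L^2(0,t)}\,\|e^{\lambda s}\|_{L^{1/\eta}(0,t)}\le C\lambda^{-\eta}e^{\lambda t}\|h\|_\lambda.\tag{6}
$$

Define the velocity generated by a drift $b$ as

$$
\Phi(b)(t,z)=J_t\big(b,K(z-\cdot)\big).
$$

Since $|\cdot|^{-3/2}\in L^1+L^\infty$, scaling gives $|K(z-\cdot)|_{t,3/2}\le Ct^{-H}$. By Lemma 3, $\Phi$ is a holomorphic map from drifts to $E$, and

$$
\|\Phi(b)-\Phi(b')\|_\lambda\le C_L\sup_te^{-\lambda t}[b-b']_t\qquad\text{if }[b]_T,[b']_T\le L.\tag{7}
$$

By (6) and (7), for each $L$ there is $\lambda=\lambda(L)$ such that

$$
\|\Phi(b)-\Phi(b')\|_\lambda\le\tfrac12\|b-b'\|_\lambda\qquad\text{if }[b]_T,[b']_T\le L\text{ and }b-b'\in E.\tag{8}
$$

We regard $g\in L^q(0,T;\mathbb C^2)$ as a drift that is constant in space, so that $[g]_T=\|g\|_{L^q}$. Since $L$ is arbitrary in (8), we conclude:

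$$
\text{for each such }g,\text{ the equation }b=\Phi(b+g)\text{ has at most one solution }b\in E.\tag{9}
$$

## 5. Proof of the theorem

### Step 1. The velocity exists and is unique

The set $D$ of real $b\in E$ with $|b(t,x)|\le m(t)$ is nonempty and closed. On it, $[b]_T\le\|m\|_{L^q}$. For $b\in D$, formula (5) and Lemma 1 give $|\Phi(b)|\le m_0+\Lambda m=m$. So $\Phi$ maps $D$ into itself, and by (8) it has a fixed point $u\in D$.

By (5), the weak solutions of the equations with drift $u$ form a weak solution of (1). Conversely, the velocity of any weak solution lies in $D$ by Lemma 2, and it is a fixed point of $\Phi$ by (5). By (9), it equals $u$.

### Step 2. All spatial derivatives

We first perturb the fixed point. Take $L=1+\|m+t^{-H}\|_{L^q(0,T)}$ and $\lambda=\lambda(L)$, and let

$$
U=\{b\in E:\|b-u\|_\lambda\le e^{-\lambda T}\}.
$$

If $b\in U$ and $\|g\|_{L^q}\le1$, then $[b+g]_T\le L$. By (7), there is $\delta=\delta(H,T,M)\in(0,1)$ such that

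$$
\|\Phi(u+g)-u\|_\lambda\le\tfrac12e^{-\lambda T}\qquad\text{whenever }\|g\|_{L^q}<\delta .
$$

For these complex $g$, (8) shows that $b\mapsto\Phi(b+g)$ is a $\frac12$-contraction of $U$ into itself. Its iterates, started at $u$, are holomorphic in $g$ and converge uniformly. So its fixed point $S(g)$ is holomorphic in $g$.

For real $g$ we can identify $S(g)$. Put

$$
G_s=\int_0^sg,\qquad u^g(s,x)=u(s,x-G_s),\qquad \omega_t=\int\mathrm{Law}(X_t^y)\,\nu(dy).
$$

The process $X^y+G$ starts at $y$ and solves the equation with drift $u^g+g$. By (5),

$$
J_t(u^g+g,f)=\int f(x+G_t)\,\omega_t(dx).\tag{10}
$$

With $f=K(z-\cdot)$, this reads $\Phi(u^g+g)=u^g$. Hence $u^g=S(g)$ by (9).

Now fix $t$. For $v\in\mathbb C^2$ take $g_v=t^{-1}v\,\mathbf 1_{(0,t)}$, so that $G_t=v$ and $\|g_v\|_{L^q}=|v|t^{-H}$. For real $v$ with $|v|<\delta t^H$, identity (10) becomes

$$
\int f(x+v)\,\omega_t(dx)=J_t\big(S(g_v)+g_v,\,f\big).
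$$

By Lemma 3, the right side is holomorphic on the complex ball $|v|<\delta t^H$ and is bounded there by $C_r|f|_{t,r}$. Cauchy's estimates give, for $|\alpha|=j$,

$$
\Big|\,\partial_v^\alpha\big|_{v=0}\int f(x+v)\,\omega_t(dx)\Big|\le C_r\,C^jj!\;t^{-jH}\,|f|_{t,r}.\tag{11}
$$

Take $f=K(z-\cdot)$ and $r=3/2$. The integral is then $u(t,z-v)$. This proves analyticity and the case $p=\infty$ of (b).

For $1<p<\infty$, take $f\in C_c^\infty$ and $r=p/(p-1)$. The density of $W_t$ is at most $t^{-2H}$, so $|f|_{t,r}\le t^{-2H/r}\|f\|_{L^r}$. By (11) and duality,

$$
\|\partial^\alpha\omega_t\|_{L^p}\le C_p\,C^jj!\;t^{-(j+2-2/p)H}.
$$

Since $u(t)=K*\omega_t$, the Calderón–Zygmund inequality gives the same bound for $\nabla\partial^\alpha u(t)$. This completes (b).

### Step 3. Strong existence and pathwise uniqueness

By (b), $\|u(t)\|_{L^\infty}+\|\nabla u(t)\|_{L^\infty}\le Ct^{-2H}$, which is integrable. So for each continuous path $w$, the equation

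$$
\xi_t=x+\int_0^tu(s,\xi_s)\,ds+w_t
$$

has a unique solution $\xi=\Xi(x,w)$, by the Cauchy–Lipschitz theorem. The map $\Xi$ is nonanticipating and Lipschitz in $(x,w)$.

By Step 1, every weak solution of (1) satisfies $X^x=\Xi(x,W)$ almost surely. Conversely, for any fBm $W$, the processes $\Xi(x,W)$ have the same laws as those constructed in Step 1. They therefore form a strong solution. This proves (a).

### Step 4. Regularity in time

For $1<p<2$, homogeneity and rotational symmetry give

$$
\|K(\cdot-h)-K\|_{L^p}=c_p|h|^{2/p-1}.
$$

The constant is finite because $K\in L^p_{\rm loc}$ and the difference is $O(|x|^{-2})$ at infinity. Since $|u(t)|\le Ct^{-H}$ and $H<\frac12$,

$$
\mathbb E|X_t^y-X_s^y|\le C(t-s)^{1-H}+C(t-s)^H\le C(t-s)^H .
$$

The inequalities of Minkowski and Jensen now give

$$
\|u(t)-u(s)\|_{L^p}\le c_p\int\mathbb E|X^y_t-X^y_s|^{2/p-1}\,|\nu|(dy)\le C_p(t-s)^{H(2/p-1)}.
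$$

This is the first estimate in (c).

For $s>0$, part (b) gives $\|\nabla^n(u(t)-u(s))\|_{L^\infty}\le C_ns^{-(n+1)H}$. Apply the Gagliardo–Nirenberg inequality to $u(t)-u(s)$. With $\vartheta=\frac{n-j}{n+2/p}$, the resulting powers of $t-s$ and of $1/s$ are

$$
\gamma=H\Big(\frac2p-1\Big)\vartheta\qquad\text{and}\qquad (n+1)H(1-\vartheta)=(j+1)H+\gamma .
$$

Every $\gamma\in(0,H)$ arises from some $n>j$ and $p\in(1,2)$. This proves (c), and the theorem. ∎

## 6. Two complements

**The rate at $t=0$ is sharp.** Take $\nu=\delta_0$ and $1<p<2$. By scaling,

$$
\|\mathbb EK(\cdot-W_t)-K\|_{L^p}=c\,t^{H(2/p-1)}.
$$

Here $c>0$, because the first function is bounded and $K$ is not. Since $|X_t^0-W_t|\le Ct^{1-H}$, the argument of Step 4 gives

$$
\|u(t)-\mathbb EK(\cdot-W_t)\|_{L^p}\le C_pt^{(1-H)(2/p-1)},
$$

which is of smaller order. Hence $\|u(t)-K\|_{L^p}\sim c\,t^{H(2/p-1)}$ as $t\to0$.

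**Continuity in total variation.** The iteration in [7, §4.2] is set among kernels that are continuous in total variation. Our solution has this property for each $t>0$. The process $X_s^{x+h}-(1-s/t)h$ starts at $x$, equals $X_t^{x+h}$ at time $t$, and has drift

$$
b_h(s,z)=u\big(s,z+(1-s/t)h\big)+h/t .
$$

By (b) and dominated convergence, $[b_h-u]_t\to0$ as $h\to0$. Now apply (5) and Lemma 3, with $\delta_x$ in place of $\nu$ and $|f|\le1$. They show that $\mathrm{Law}(X_t^{x+h})\to\mathrm{Law}(X_t^x)$ in total variation.
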